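# Testing Latent Structure of Every Order in Sparse Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hypergraph, latent structure can be carried by vertices, as in block models, but also by pairs, triples and larger sets. The general exchangeable model, which allows all of these, is described by a hypergraphon. We determine, up to constant factors, the hyperedge probability $p$ at which any one bounded hypergraphon can be tested against any other. There are three main results. First, every pair of inequivalent models has a rational exponent $\alpha_s$, given by a min–max formula, such that the total variation distance tends to $0$ for $p\ll n^{-\alpha_s}$ and to $1$ for $p\gg n^{-\alpha_s}$. Second, for the Erdős–Rényi null the formula is explicit and a scan test attains it. Exactly seven exponents occur for $3$-uniform hypergraphs. Third, for every null bounded away from zero, counting a fixed sub-hypergraph reaches the best exponent available to low-degree polynomial tests. The proofs combine a hierarchical expansion in conditional cumulants with an ultraproduct construction that turns the failure of all tests into an exact coupling of the two models.

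## 1. Introduction.

Before fitting a latent variable model to a network, one should know whether the data can reveal the latent variables at all. Yuan, Liu, Feng and Shang [24] studied this question for $m$-uniform hypergraphs. They showed that a symmetric block model becomes distinguishable from the Erdős–Rényi model at hyperedge probability of order $n^{-(m-1)}$, and they proposed tests based on sub-hypergraph counts. They left open model selection, degree-corrected models at bounded degree, and more general null hypotheses.

For graphs, vertex labels describe every exchangeable model. For hypergraphs they do not. Whether three people write a paper together may depend on the three individuals, but also on the relationships within the three pairs. Such structure is invisible to a block model and, as we shall see, it becomes detectable at quite different densities. This paper treats the testing problem with an arbitrary exchangeable model under each hypothesis.

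### 1.1. Review of Exchangeable Hypergraphs and Relevant Literature.

Fix $m\ge2$ and $M\ge1$. An *$m$-graph* $H$ is a finite set of $m$-element sets, called edges. It is nonempty unless we say otherwise. We write $|H|$ for the number of edges, $V(H)$ for their union, and $v(H)=|V(H)|$. A *$j$-face* of $H$ is a $j$-element subset of an edge.

A *hypergraphon* is a measurable function $W:[0,1]^{2^m-2}\to[0,M]$, with coordinates indexed by the nonempty proper subsets of $[m]$, that is invariant under permutations of $[m]$. Give each set $S\subset\mathbb N$ with $1\le|S|\le m-1$ an independent uniform label $\xi_S$, and put
$$W_e=W\big((\xi_S)_{S\subsetneq e}\big),\qquad W_H=\prod_{e\in H}W_e,\qquad t(H,W)=\mathbb EW_H .$$
For $p\le1/M$, the random hypergraph $\mathcal H(n,p,W)$ contains each $m$-set $e\subset[n]$ with probability $pW_e$, independently given the labels. The labels are not observed.

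By the Aldous–Hoover theorem [1, 10], every dissociated exchangeable random hypergraph, with each edge retained with probability $p$, has this form. The case $W\equiv1$ is the Erdős–Rényi model. Block models, with bounded degree corrections or mixed memberships, are cases in which $W$ depends only on vertex labels.

Given an observed hypergraph $A$, we test
$$A\sim\mathbb P_0=\mathcal H(n,p,W_0)\qquad\text{vs.}\qquad A\sim\mathbb P_1=\mathcal H(n,p,W_1).\tag{1}$$
Here $W_0,W_1$ are fixed and $p=p_n$. Call $W_0$ and $W_1$ *equivalent* if $t(H,W_0)=t(H,W_1)$ for all $H$, that is, if $\mathbb P_0=\mathbb P_1$ for all $n$ and $p$. Throughout, we assume that they are not equivalent. Let $\mathrm{TV}$ be the total variation distance between $\mathbb P_0$ and $\mathbb P_1$. A consistent test exists exactly when $\mathrm{TV}\to1$, and all tests are asymptotically powerless exactly when $\mathrm{TV}\to0$.

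The existing theory of (1) concerns vertex labels. For block models at bounded degree, see [16, 24], the algorithms of [22, 7], and the impossibility results of [9]. Mossel, Sly and Sohn [17] relate testing to weak recovery, and Jin, Ke and Liang [13] treat degree heterogeneity. Asymptotic equivalence of inhomogeneous graphs is studied in [11, 3].

On the computational side, subgraph counts were used for network testing in [8]. Their optimality among constant-degree tests was studied for planted subgraphs in [23] and for dense block models in [2]. Kunisky [14] proved low-degree bounds for general hypergraph block models. Structure on higher faces is familiar from hypergraph limits [5] and quasirandomness [15]. We know of no earlier determination of its testing threshold in sparse hypergraphs, even for the Erdős–Rényi null.

### 1.2. Our Contributions.

Section 2.1 shows that every problem (1) has a threshold that is an exact rational power of $n$, with no logarithmic factor, and gives a formula for it. Section 2.2 makes the formula and the optimal test explicit for the Erdős–Rényi null. Section 2.3 shows that sub-hypergraph counts, the type of statistic proposed in [24], attain the optimal exponent among low-degree tests for any null bounded away from zero.

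Section 3 applies these results. It finds the order of the threshold for any two block models, classifies all $3$-uniform alternatives to the Erdős–Rényi model, and exhibits a new family of gaps between statistical and low-degree thresholds. Open questions are in Section 4 and proofs are in Section 5. Our results locate thresholds up to constant factors. They do not identify the sharp constants sought in the bounded-degree literature.

## 2. Main Results.

For an $m$-graph $H$ and $0\le j\le m-1$, define
$$\rho_j(H)=\min_{\emptyset\ne K\subset H}\frac{v(K)-j}{|K|}.$$
When $p\gg n^{-\rho_j(H)}$, every part of $H$ has many more than $n^j$ copies in an Erdős–Rényi hypergraph. This is enough evidence to pay for a search over all discretized labelings of the $j$-sets. Note that $\rho_j(K)\ge\rho_j(H)$ for $K\subset H$.

### 2.1. The Statistical Threshold.

The two models may share structure that is easy to see but does not help to separate them. We account for this by splitting each label into a revealed part $\kappa_S$ and a hidden part $\eta_S$.

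**Definition 2.1.** A *joint representation* of $(W_0,W_1)$ is a pair of hypergraphons $U^0,U^1$ whose labels $(\kappa_S,\eta_S)$ are uniform on $[0,1]^2$, such that $U^i$ is equivalent to $W_i$. Let $\mathcal F_j$ be generated by all the $\kappa_S$ and by the $\eta_S$ with $|S|\le j$. An $m$-graph $H$ is *$j$-silent* if
$$\mathbb E[U^0_H\mid\mathcal F_j]=\mathbb E[U^1_H\mid\mathcal F_j]$$
and this common value is $\mathcal F_0$-measurable. Otherwise $H$ is *$j$-informative*. Put
$$\beta(U^0,U^1)=\sup\{\rho_j(H):0\le j\le m-1,\ H\text{ is $j$-informative}\}.$$

**Theorem 2.1.** *For any inequivalent hypergraphons $W_0,W_1$, let*
$$\alpha_s=\inf_{(U^0,U^1)}\beta(U^0,U^1),\tag{2}$$
*where the infimum is over joint representations. The infimum and the supremum are both attained, so $\alpha_s$ is a rational number in $[1,m]$. Moreover:*

1. *$\mathrm{TV}\le Cpn^{\alpha_s}$ for all $n$ and $p$, where $C$ depends only on $m$ and $M$.*
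2. *$\mathrm{TV}\to1$ whenever $pn^{\alpha_s}\to\infty$.*

The proof has two halves. A cumulant expansion shows that every joint representation certifies indistinguishability for $p\ll n^{-\beta}$. Conversely, if no consistent test exists, we construct a joint representation from the data.

The minimization in (2) is needed. Let $m=3$, let $\sigma_u$ and $x_{uv}$ be independent uniform signs, and for small $\theta>0$ take
$$W_0=1+\theta(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3),\qquad W_1=W_0+\theta x_{12}x_{13}x_{23}.$$
Revealing nothing gives $\beta=2$. Now reveal the communities $\sigma$. A $0$- or $1$-informative $H$ must then contain some $K$ that covers each of its pairs at least twice, which forces $v(K)\le|K|$. Hence $\alpha_s=1$.

### 2.2. An Explicit Test for the Erdős–Rényi Null.

For the Erdős–Rényi null it is optimal to reveal nothing. Write $\xi_{\le j}$ for the labels of the sets of size at most $j$.

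**Theorem 2.2.** *If $W_0\equiv1$ and $W_1=W$, then*
$$\alpha_s=\max\{\rho_j(H):0\le j\le m-1,\ \mathbb E[W_H\mid\xi_{\le j}]\not\equiv1\}.\tag{3}$$
*If the maximum is attained with some $j\ge1$, then a consistent test exists as soon as $p\ge C_Wn^{-\alpha_s}$, for a constant $C_W$.*

The test uses a maximizing pair $(j,H)$. If $t(H,W)\ne1$, it counts copies of $H$. Otherwise it scans over labelings of the sets of size at most $j$, looking for a deficit of copies of $H$ with a prescribed label pattern.

### 2.3. Optimality of Sub-hypergraph Counts.

For a general pair of models, define
$$\alpha_c=\sup\{\rho_0(H):t(H,W_0)\ne t(H,W_1)\}.$$

**Theorem 2.3.**

1. *If $p\ge n^{-\alpha}$ with $\alpha<\alpha_c$, then counting one fixed $m$-graph gives a consistent polynomial-time test. In particular, $\alpha_c\le\alpha_s$.*
2. *Suppose that $W_0$ is bounded away from zero. Let $\gamma=m+4$, and suppose that $D=D_n\ge1$ satisfies $pn^{\alpha_c}D^{\gamma}\to0$. Then, uniformly over polynomials $f$ of degree at most $D$ in the entries of $A$,*
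$$|\mathbb E_1f-\mathbb E_0f|\le o(1)\sqrt{\mathrm{Var}_0f}.$$
3. *If $W_0\equiv1$, Part 2 holds with $\gamma=\alpha_s-\alpha_c$.*

Thus, for $p=n^{-\alpha}$ with $\alpha_c<\alpha<\alpha_s$, a consistent test exists, but for some $\delta>0$ no polynomial of degree $n^\delta$ separates the hypotheses even weakly. This is the usual low-degree evidence of hardness. It is not a lower bound against all efficient algorithms. For noisy $m$-XOR, Part 3 agrees up to logarithms with the tradeoff between time and density in [18].

**Corollary 2.4.** *If $W_0\equiv1$ and $\alpha_c<\alpha_s$, then there are constants $c,C>0$ such that $\mathrm{TV}\to0$ for $p\le cn^{-\alpha_s}$ and $\mathrm{TV}\to1$ for $p\ge Cn^{-\alpha_s}$.*

## 3. Applications to Specific Models.

### 3.1. Block models.

Call $W$ a *vertex model* if it is a uniform limit of step functions of the vertex labels. This includes all block models, with or without bounded degree corrections. A *hypertree* is a connected $H$ with $v(H)=(m-1)|H|+1$.

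**Corollary 3.1.** *Let $W_0,W_1$ be vertex models. If all their hypertree densities agree, then $\alpha_s=m-1$. Otherwise $\alpha_s=\alpha_c=m-1+1/k$, where $k$ is the least number of edges of a hypertree whose densities differ.*

The first case covers testing $k_0$ against $k_1$ communities when all vertices have the same expected degree in both models. It also covers testing for balanced communities under a degree-corrected null with the same weight distribution.

### 3.2. All 3-uniform alternatives.

**Corollary 3.2.** *Let $m=3$, $W_0\equiv1$ and $W_1=1+f$. The exponents are determined by the first function in the following table that is not almost surely zero.*

| First nonzero function | $\alpha_s$ | $\alpha_c$ |
|---|---|---|
| $g_1=\mathbb Ef$ | $3$ | $3$ |
| $g_2=\mathbb E[f\mid\xi_1]$ | $5/2$ | $5/2$ |
| $g_3=\mathbb E[f\mid\xi_1,\xi_2,\xi_{12}]$ | $2$ | $2$ |
| $g_4=\mathbb E[f\mid\xi_1,\xi_2,\xi_3]$ | $2$ | $3/2$ |
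| $g_5=\mathbb E[f\mid\xi_1,\xi_2,\xi_3,\xi_{12}]$ | $3/2$ | $3/2$ |
| $g_6=\mathbb E[f\mid\xi_1,\xi_2,\xi_3,\xi_{12},\xi_{13}]$ | $4/3$ or $5/4$ | $\alpha_s$ |
| $g_7=f$ | $1$ | at most $1$ |

*In the sixth row, the value is $4/3$ exactly when $\mathbb E[f_{123}f_{124}f_{134}]\ne0$.*

All seven values of $\alpha_s$ occur. With independent signs as labels, take $f$ to be a small multiple of the symmetrization of $1$, $\sigma_1$, $\sigma_1\sigma_2$, $x_{12}\sigma_3$, $x_{12}x_{13}$, $x_{12}x_{13}-y_{12}y_{13}$ or $x_{12}x_{13}x_{23}$.

### 3.3. Communities masked by higher-order labels.

**Corollary 3.3.** *Let $2\le r\le m-1$, let $\sigma_u$ and $x_T$ be independent signs, and let $\theta>0$ be small. Take $W_0\equiv1$ and*
$$W_1=1+\theta\sum_{T\subset[m],\,|T|=r}x_T\prod_{u\in[m]\setminus T}\sigma_u .$$
*Then $\alpha_s=m-(r+1)/2$ and $\alpha_c=m/2$.*

In this model a single edge is uncorrelated with the communities $\sigma$. Yet testing needs only of order $n^{(r+1)/2}$ edges, far fewer than the $n^r$ latent variables. The signal lies in pairs of edges that share an $r$-face.

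## 4. Discussion.

Three directions remain open. The first is the behavior at $p\asymp n^{-\alpha_s}$. Corollary 2.4 confines the transition between two constants, and we expect these to coincide. The second is computational. We do not know whether the supremum defining $\alpha_c$ is always attained or rational, nor the optimal running time between the two thresholds. The third is the extension to non-uniform hypergraphs, in which each edge size has its own density, and to unbounded hypergraphons.

## 5. Proof of Main Results.

Constants $C$ may change from line to line. In Proposition 5.3 and its lemmas they depend only on $m$ and $M$. We write $\|\cdot\|$ for the essential supremum.

### 5.1. Preliminaries.

Let $H$ have vertex set $[v]$. For $F\subset[n]^v$, let $N_H(F)$ be the number of injective $x\in F$ that map every edge of $H$ to an edge of $A$. Put
$$\Phi_H=\min_{\emptyset\ne K\subset H}n^{v(K)}p^{|K|}.$$

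**Lemma 5.1.** *Suppose that the edges of $A$ are independent, with probabilities at most $Mp$. There is $C=C(H,M)$ such that, for every $F$ and $\varepsilon>0$,*
$$\mathrm{Var}\,N_H(F)\le\frac{C(n^vp^{|H|})^2}{\Phi_H},\qquad\mathbb P\big(N_H(F)\le\mathbb EN_H(F)-\varepsilon n^vp^{|H|}\big)\le\exp(-\varepsilon^2\Phi_H/C).$$

*Proof.* Let $\bar\Delta$ be the expected number of ordered pairs of embeddings that share an edge. Classifying pairs by their common edges gives
$$\bar\Delta\le C\sum_{\emptyset\ne K\subset H}n^{2v-v(K)}p^{2|H|-|K|}.$$
The variance is at most $\bar\Delta$. Janson's inequality [12, Theorem 2.14] bounds the probability of a downward deviation $t$ by $\exp(-t^2/(2\bar\Delta))$. ∎

We also use that $n^{-v}\sum_xW_{x(H)}\to t(H,W)$ in probability, where the sum is over injective $x$. The variance is $O(1/n)$ because disjoint tuples give independent terms. The same holds for any bounded function of the labels on $x$.

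We need three facts about joint cumulants.

**(K1)** We have $\mathbb E\prod_{e\in H}Y_e=\sum_\pi\prod_{B\in\pi}\mathrm{cum}(Y_e:e\in B)$, summed over partitions $\pi$ of $H$. Conversely, each cumulant is a polynomial in the moments of subfamilies. It vanishes if these moments factor across a split of the index set into two nonempty parts.

**(K2)** (Brillinger [4].) For $\sigma$-fields $\mathcal F\subset\mathcal F'$,
$$\mathrm{cum}(Y_e:e\in H\mid\mathcal F)=\sum_\pi\mathrm{cum}\big(\mathrm{cum}(Y_e:e\in B\mid\mathcal F'):B\in\pi\ \big|\ \mathcal F\big).$$

**(K3)** (Féray, Méliot and Nikeghbali [6, Section 9.3].) Let $\Gamma$ be a dependency graph for $Y_1,\dots,Y_r$, meaning that disjoint subfamilies with no edge between them are independent. If $\Gamma$ has $\mathrm{ST}(\Gamma)$ spanning trees, then
$$|\mathrm{cum}(Y_1,\dots,Y_r)|\le2^{r-1}\,\mathrm{ST}(\Gamma)\prod_s\|Y_s\|.$$

The next lemma replaces the second moment method when the null is not a product measure.

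**Lemma 5.2.** *For $i=0,1$, let $R_i$ be the law of a hypergraph whose edges are independent with probabilities $pY^i_e$, given a random array $Y^i$. Put*
$$\Delta(B)=\mathrm{cum}(Y^1_e:e\in B)-\mathrm{cum}(Y^0_e:e\in B),\qquad d(B)=\sum_{\pi}\prod_{B'\in\pi}\Delta(B'),$$
*where $\pi$ runs over partitions of $B$. Let $R_0^{B^c}$ be the marginal of $R_0$ outside $B$. Then*
$$R_1-R_0=\sum_{B\ne\emptyset}d(B)\,p^{|B|}\,(\delta_1-\delta_0)^{\otimes B}\otimes R_0^{B^c},\tag{4}$$
*and consequently*
$$\mathrm{TV}(R_0,R_1)\le\exp\Big(\sum_{B\ne\emptyset}|\Delta(B)|(2p)^{|B|}\Big)-1.\tag{5}$$

*Proof.* Write each Bernoulli law as $\delta_0+pY_e^i(\delta_1-\delta_0)$ and expand the product. Including $H=\emptyset$, this gives
$$R_i=\sum_H\mathbb E[Y^i_H]\,p^{|H|}\,(\delta_1-\delta_0)^{\otimes H}\otimes\delta_0^{\otimes H^c}.$$
By (K1), $\mathbb EY^1_H=\sum_{B\subset H}d(B)\,\mathbb EY^0_{H\setminus B}$, with $d(\emptyset)=1$. Substitution proves (4). The term indexed by $B$ has total mass $|d(B)|(2p)^{|B|}$. Expanding $d(B)$ and dropping the condition that its blocks be disjoint proves (5). ∎

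### 5.2. Proof of Theorem 2.1.

#### A joint representation implies indistinguishability.

**Proposition 5.3.** *For every joint representation, the supremum defining $\beta$ is attained, $1\le\beta\le m$, and $\mathrm{TV}\le Cpn^\beta$.*

Fix a joint representation and put
$$c^i_j(H)=\mathrm{cum}(U^i_e:e\in H\mid\mathcal F_j).$$
This is a function of the labels on the faces of $H$. Call $H$ *$j$-active* unless $c^0_j(H)$ and $c^1_j(H)$ are equal and $\mathcal F_0$-measurable. An active $H$ has $c^i_j(H)\not\equiv0$ for some $i$. By (K1), every $j$-active $m$-graph contains a $j$-informative one, and every $j$-informative $m$-graph contains a $j$-active one.

At the top level, $c^i_{m-1}(H)=0$ unless $H$ is a single edge. For $j\ge1$, (K2) gives
$$c^i_{j-1}(H)=\mathbb E[c^i_j(H)\mid\mathcal F_{j-1}]+\sum_{|\pi|\ge2}\mathrm{cum}\big(c^i_j(B):B\in\pi\mid\mathcal F_{j-1}\big).\tag{6}$$
Let $\Gamma_\pi$ join two blocks when they share a $j$-face. Given $\mathcal F_{j-1}$, the variable $c^i_j(B)$ depends only on the independent labels $\eta_S$ of the $j$-faces of $B$. Hence $\Gamma_\pi$ is a conditional dependency graph. A term with $|\pi|\ge2$ therefore vanishes unless $\Gamma_\pi$ is connected and every block is $j$-active.

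For $\alpha\ge0$ put $w(H)=v(H)-\alpha|H|$. Call $H$ *balanced* if $w(K)\ge w(H)$ for every nonempty $K\subset H$. Let $\beta_j$ be the supremum of $\rho_\ell(H)$ over $\ell\ge j$ and $\ell$-informative $H$, and set $\beta_m=0$. Thus $\beta_0=\beta$.

**Lemma 5.4.** *Let $0\le j\le m-1$.*

*(a) If $\alpha\ge\beta_{j+1}$ and $c^i_j(H)\not\equiv0$ for some $i$, then $H$ is balanced.*

*(b) If $\alpha\ge\beta_j$ and $H$ is $j$-active, then $w(H)\le j$.*

*Proof.* At each level, (a) implies (b). Indeed, an active $H$ is balanced by (a). If $w(H)>j$, then $\rho_j(K)>\alpha$ for all nonempty $K\subset H$. No such $K$ is then $j$-informative, a contradiction.

We prove (a) by downward induction. It is trivial at level $m-1$. Assume it at level $j$, and suppose that $\alpha\ge\beta_j$ and $c^i_{j-1}(H)\not\equiv0$. If $c^i_j(H)\not\equiv0$, we are done. Otherwise, by (6), $H$ has a partition into $j$-active blocks with $\Gamma_\pi$ connected. Each block $B$ is balanced and has $w(B)\le j$.

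Let $\emptyset\ne K\subset H$. We enlarge $K$ to $H$ without increasing $w$. If $K$ shares an edge with a block $B$, then
$$w(K\cup B)\le w(K)+w(B)-w(K\cap B)\le w(K).$$
So we may assume that $K$ is a union of blocks. If $K\ne H$, some other block $B$ shares a $j$-face with $K$, and
$$w(K\cup B)\le w(K)+w(B)-j\le w(K).$$
Repeating this step gives $w(H)\le w(K)$. ∎

**Lemma 5.5.** *Let $S_j(n,k)$ be the sum of $\|c^0_j(H)\|+\|c^1_j(H)\|$ over all $m$-graphs $H$ in $[n]$ with $k$ edges. Let $S_j^*(n,k)$ be the same sum over $j$-active $H$. For all $n\ge m$ and $k\ge1$,*
$$S_j(n,k)\le n^m(Cn^\beta)^k,\qquad S^*_j(n,k)\le n^j(Cn^\beta)^k.$$

*Proof.* The first bound is clear for $j=m-1$. We show that the first bound at level $j$ implies the second, and that the two together imply the first at level $j-1$.

By Lemma 5.4(b), an active $H$ has $v\le\min(\beta k+j,mk,n)$ vertices. Choose its vertex set and apply the first bound with $v$ in place of $n$. Since $\binom nv\le(3n/v)^v$ and $n/v\ge1$,
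$$S^*_j(n,k)\le\sum_v\binom nvS_j(v,k)\le\sum_{v\le mk}3^v\Big(\frac nv\Big)^{\beta k+j}v^m(Cv^\beta)^k\le n^j(C'n^\beta)^k.$$
This is the second bound. An $m$-graph with $k$ edges has at most $2^mk$ faces. By symmetry, the part of $S^*_j(n,k)$ coming from those $H$ that have a given $j$-face is therefore at most $(Cn^\beta)^k$.

Now let $j\ge1$ and sum (6) over $H$. The first term contributes at most $S_j(n,k)$. For partitions with $r\ge2$ blocks, apply (K3), order the blocks and divide by $r!$. Fix their sizes $k_1,\dots,k_r$, in at most $2^k$ ways, and a spanning tree on $[r]$ rooted at $1$.

The root block contributes at most $n^j(Cn^\beta)^{k_1}$. A block $s$ with parent $s'$ shares a $j$-face with its parent, so it contributes at most $2^mk_{s'}(Cn^\beta)^{k_s}$. Summing $\prod_sk_{s'}$ over all choices of parents gives at most $k^{r-1}$. Hence
$$S_{j-1}(n,k)\le S_j(n,k)+n^j(Cn^\beta)^k\,2^k\sum_{r\ge2}\frac{(2^{m+1}k)^{r-1}}{r!}\le n^m(C'n^\beta)^k.\qquad∎$$

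*Proof of Proposition 5.3.* A single edge is $(m-1)$-informative, since otherwise $U^0=U^1$. Thus $\beta\ge1$. Clearly $\beta\le m$.

For attainment, suppose that $\beta_j>\beta_{j+1}$. Put $\alpha=\beta_{j+1}$ and $\varepsilon=(\beta_j-\alpha)/2$. Let $H$ be $j$-informative with $\rho_j(H)\ge\alpha+\varepsilon$, and let $K\subset H$ be $j$-active. By Lemma 5.4(a), $K$ is balanced, so comparison with a single edge gives $w(K)\le m$. On the other hand, $w(K)\ge\varepsilon|K|$. Hence $|K|\le m/\varepsilon$. Now $K$ contains a $j$-informative $K'$, and $\rho_j(K')\ge\rho_j(H)$. So $\beta_j$ is a maximum over finitely many isomorphism types. Taking the largest $j$ with $\beta_j=\beta$ shows that $\beta$ is attained.

Finally, apply (5) conditionally on $\mathcal F_0$. Here $\Delta(B)=c^1_0(B)-c^0_0(B)$ vanishes unless $B$ is $0$-active. Lemma 5.5 and convexity of total variation give
$$\mathrm{TV}\le\exp\Big(\sum_{k\ge1}(Cpn^\beta)^k\Big)-1.$$
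Since also $\mathrm{TV}\le1$, the claimed bound follows. ∎

#### The failure of all tests implies a joint representation.

Call $H$ *$j$-abundant* if $\Phi_H/n^j\to\infty$.

**Proposition 5.6.** *Suppose that $p\to0$ and that $\mathrm{TV}$ does not tend to $1$. Then there is a joint representation in which, for every $j$, every $j$-abundant $m$-graph is $j$-silent.*

Pass to a subsequence on which $\mathrm{TV}\le1-c$ for some $c>0$. Let $X$ be the ultraproduct of the sets $[n]$ along a nonprincipal ultrafilter on this subsequence. We recall some facts from [5].

Each $X^v$ carries the Loeb measure, the ultralimit of the uniform measures, and Fubini's theorem holds. Every measurable set agrees, up to a null set, with an *internal* set, that is, an ultraproduct of subsets of $[n]^v$. The ultralimit of uniformly bounded functions on $[n]^v$ is measurable, and its integral is the ultralimit of their averages. For $S\subset[v]$, let $\mathcal B_S$ be the pullback to $X^v$ of the Loeb $\sigma$-field of $X^S$.

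**Theorem 5.7** (Elek and Szegedy [5], Euclidean correspondence). *For any countable family of measurable functions on $X^r$, there are symmetric measurable maps $u_s:X^s\to[0,1]$, $1\le s\le r$, with the following properties. Each $u_s$ is uniformly distributed and independent of $\bigvee_{S\subsetneq[s]}\mathcal B_S$. Each member of the family is almost everywhere a Borel function of $(u_{|S|}(x_S))_{\emptyset\ne S\subset[r]}$.*

Fixing the coordinates outside $S$ and using Fubini's theorem, we see that on any $X^v$,
$$u_{|S|}(x_S)\ \text{ is independent of }\ \bigvee_{T\not\supset S}\mathcal B_T.\tag{7}$$
In particular, the variables $u_{|S|}(x_S)$ are independent.

*Proof of Proposition 5.6.* We reveal the data in $m$ layers. Layer $j$ will determine the revealed labels on the $j$-sets.

*Step 1: a coupling.* Assign each edge of $A$ an independent uniform layer in $\{0,\dots,m-1\}$. This does not change $\mathrm{TV}$. Let $y^i=((W_i)_e)_e$ be the array of weights in model $i$, and let $Q_i$ be the joint law of the layered data and $y^i$. Write $y^i_H(x)$ for the product of the weights over the edges of $x(H)$, with value $0$ if $x$ is not injective.

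Define a law $\mu$ as follows. Draw the layered data from the normalized minimum of its two laws, and then draw each $y^i$ from its conditional law under $Q_i$. Under $\mu$, the pair formed by the data and $y^i$ has density at most $1/c$ with respect to $Q_i$.

We maintain an event $\mathcal E=\mathcal E_n$ of probability tending to one. A countable list of requirements, each of probability tending to one, can be added to $\mathcal E$ by imposing its first $L_n$ members, where $L_n\to\infty$ slowly. Initially we require, for all $H$, $L$ and $i$,
$$|A|\le n^m/L,\qquad\Big|n^{-v(H)}\sum_xy^i_H(x)-t(H,W_i)\Big|\le1/L.\tag{8}$$

For $j=m-1,\dots,0$ in turn, we fix an outcome of layer $j$ for each $n$. If $j\ge1$, we then define a map $\kappa_j:X^j\to[0,1]$. At each stage, $\mu$ and $Q_i$ denote the laws conditioned on the layers fixed so far. We preserve two properties: the densities above are bounded uniformly in $n$, and $\mu(\mathcal E)\to1$.

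*Step 2: fixing layer $j$.* Suppose that the layers above $j$ are fixed and that $\kappa_r$ is defined for $r>j$. Let $H$ be $j$-abundant, with vertex set $[v]$. On $X^v$, let
$$\mathcal G_j=\sigma\big(\kappa_{|S|}(x_S):j<|S|<m\big)\vee\bigvee_{|S|\le j}\mathcal B_S.$$

Choose internal sets $Z_1,Z_2,\dots$, each in some $X^r$, that generate the maps $\kappa_r$, $r>j$, up to null sets. Let $Z_{s,n}$ be finite sets representing $Z_s$. A *cylinder* over $Z\subset[n]^r$ is a set $\{x\in[n]^v:(x_{a_1},\dots,x_{a_r})\in Z\}$ with distinct indices $a_1,\dots,a_r$. Let $\mathcal C_{n,L}$ consist of all Boolean combinations of cylinders over $Z_{1,n},\dots,Z_{L,n}$ and over any $L$ subsets of $[n]^j$. Then $|\mathcal C_{n,L}|\le C_{L,v}2^{Ln^j}$. The ultraproducts of sequences $F_n\in\mathcal C_{n,L}$, with $L$ fixed but arbitrary, form an algebra that generates $\mathcal G_j$ up to null sets.

Under $Q_i$, given $y^i$, the edges of layer $j$ are independent. Their probabilities are $0$ for the $o(n^m)$ edges in earlier layers, and $(1+O(p))\,py^i_e/m$ for all other edges. Let $N_H$ count embeddings in layer $j$. For fixed $H$ and $L$, we claim that with $Q_i$-probability tending to one,
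$$\Big|(m/p)^{|H|}N_H(F)-\sum_{x\in F}y^i_H(x)\Big|\le n^v/L\qquad\text{for all }F\in\mathcal C_{n,L}.\tag{9}$$
The conditional mean of the difference is $o(n^v)$, uniformly in $F$ and $y^i$. Downward deviations are excluded by Lemma 5.1 and a union bound, because $\Phi_H\gg n^j$. For upward deviations, write $N_H(F)=N_H([n]^v)-N_H(F^c)$ and apply the variance bound to $N_H([n]^v)$. This proves the claim.

Since the densities are bounded, (9) holds for both $i$ with $\mu$-probability tending to one. Add these requirements to $\mathcal E$. Then choose an outcome $a$ of layer $j$, of positive $\mu$-probability, such that
$$\mu(\mathcal E^c\mid a)\le4\mu(\mathcal E^c),\qquad Q_0(a)\le4\mu(a),\qquad Q_1(a)\le4\mu(a).$$
It exists because each condition fails with $\mu$-probability at most $1/4$. Conditioning on $a$ preserves both properties from Step 1.

*Step 3: defining $\kappa_j$.* The counts in (9) are now deterministic. Take any sequence of weight arrays allowed by $\mathcal E$, from either model, and let $Y$ be its ultralimit on $X^m$. By (9), the integrals of $Y_H$ over an algebra generating $\mathcal G_j$ are determined by these counts. Hence
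$$D_{j,H}:=\mathbb E[Y_H\mid\mathcal G_j]\tag{10}$$
depends neither on the chosen sequence nor on the model.

Suppose that $j\ge1$. The functions $D_{j,H}$ are measurable with respect to the maps $\kappa_r$, $r>j$, and cylinders over countably many subsets of $X^j$. Apply Theorem 5.7 in dimension $j$ to these subsets, together with the maps $u_1,\dots,u_j$ produced at the previous stage, if there was one. Let $\kappa_j$ be the new map $u_j$.

Once all stages are complete, induction upward from $j=1$ shows that everything to which Theorem 5.7 was applied at stage $j$ is a function of the variables $\kappa_{|S|}(x_S)$ with $|S|\le j$. Consequently every $D_{j,H}$ is a function of the labels $\kappa_S:=\kappa_{|S|}(x_S)$ alone. For $j=0$ this holds by the definition of $\mathcal G_0$.

*Step 4: the representation.* With all layers fixed, choose $(y^0,y^1)$ in $\mathcal E$ for each large $n$. Their ultralimits $Y^0,Y^1$ satisfy (10) at every level. Apply Theorem 5.7 in dimension $m$ to $Y^0,Y^1,\kappa_1,\dots,\kappa_{m-1}$, and call the resulting labels $\zeta_S$. Let $U^i$ be $Y^i$ averaged over the top label $\zeta_{[m]}$. Distinct edges have independent top labels, so (8) shows that $U^i$ is equivalent to $W_i$.

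By (7), the labels $\zeta_T$ with $T\not\subset S$ are jointly independent of $\mathcal B_S$. Hence $\kappa_S$ is a symmetric function of $(\zeta_T)_{T\subset S}$. Since $\sigma(\kappa)\subset\sigma(\kappa,\zeta_{\le j})\subset\mathcal G_j$, every $j$-abundant $H$ satisfies
$$\mathbb E[U^i_H\mid\kappa,\zeta_{\le j}]=D_{j,H},\qquad i=0,1.\tag{11}$$

It remains to put the labels in product form. By (7), $\kappa_S$ is uniform and independent of $(\zeta_T)_{T\subsetneq S}$. The pair $(\kappa,\zeta)$ can therefore be generated from independent uniform labels $(\kappa_S,\eta_S)$ in order of increasing $|S|$. Namely, let $\zeta_S$ be the $\eta_S$-quantile of its conditional law given $\kappa_S$ and $(\zeta_T)_{T\subsetneq S}$. We use a version of this conditional law that is averaged over permutations of $S$.

Each $U^i$ is now a hypergraphon in the labels $(\kappa,\eta)$. It depends on $\eta_{\le j}$ only through $\zeta_{\le j}$, so the left side of (11) equals $\mathbb E[U^i_H\mid\mathcal F_j]$. Thus $H$ is $j$-silent. ∎

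*Proof of Theorem 2.1.* Joint representations exist, for example $U^i=W_i(\eta)$. By Proposition 5.3, $1\le\alpha_s\le m$, and $\mathrm{TV}\to0$ at $p=n^{-\alpha}$ for every $\alpha>\alpha_s$. A diagonal argument gives $\alpha_n\downarrow\alpha_s$ such that $\mathrm{TV}\to0$ at $p=n^{-\alpha_n}$. At this density, every $H$ with $\rho_j(H)>\alpha_s$ is $j$-abundant. Proposition 5.6 then yields a representation with $\beta\le\alpha_s$. So the infimum is attained, and Proposition 5.3 gives rationality and Part 1.

Now suppose that $pn^{\alpha_s}\to\infty$ but $\mathrm{TV}\not\to1$. Deleting edges independently cannot increase $\mathrm{TV}$, so we may replace $p$ by $\min(p,n^{-1/2})$. Every $H$ with $\rho_j(H)\ge\alpha_s$ is $j$-abundant. Proposition 5.6 gives a representation in which every $j$-informative $H$ has $\rho_j(H)<\alpha_s$. Since $\beta$ is attained, $\beta<\alpha_s$. This contradicts (2) and proves Part 2. ∎

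### 5.3. Proof of Theorem 2.2.

The right side of (3) is the value $\beta$ of the representation $U^0=1$, $U^1=W(\eta)$. It is attained by some $(j,H)$, and $\alpha_s\le\beta$. If $pn^\beta\ge1$, then $\Phi_H\ge pn^\beta\cdot n^j$. It therefore suffices to give a consistent test when $\Phi_H\to\infty$ and $\Phi_H/n^j$ exceeds a large constant.

If $t(H,W)\ne1$, use the count $N_H([n]^v)$. By Lemma 5.1,
$$N_H([n]^v)/(n^vp^{|H|})\to t(H,W_i)\quad\text{in $\mathbb P_i$-probability whenever }\Phi_H\to\infty.\tag{12}$$
Statement (12) holds for any hypergraphons.

Otherwise $j\ge1$, and $\mathbb E[W_H\mid\xi_{\le j}]<1$ on a set of positive measure. Approximate this set by a finite union $\mathcal U$ of dyadic boxes, so that
$$\mathbb E[(W_H-1)\mathbf 1_{\mathcal U}]=-3\varepsilon<0.$$
For a labeling $z$ of the subsets of $[n]$ of size at most $j$, let $F_z$ be the set of injective $x\in[n]^v$ whose labels lie in $\mathcal U$. There are at most $\exp(Cn^j)$ distinct sets $F_z$. Reject the null if
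$$N_H(F_z)\le p^{|H|}(|F_z|-\varepsilon n^v)\quad\text{for some }z.$$
By Lemma 5.1, the type I error is at most $\exp(Cn^j-\varepsilon^2\Phi_H/C)$, which tends to zero. Under $\mathbb P_1$, take $z$ to be the true labeling. Then $n^{-v}(p^{-|H|}N_H(F_z)-|F_z|)\to-3\varepsilon$ in probability, so the power tends to one. ∎

### 5.4. Proof of Theorem 2.3 and Corollary 2.4.

Part 1 follows from (12). For Part 2, we reveal everything that rooted sub-hypergraph counts could estimate. We use the safe extensions of Shelah and Spencer [21].

Let $R\subset\mathbb N$ be finite. A possibly empty $m$-graph $T$ is *safe over $R$* if
$$|V(K)\setminus R|>\alpha_c|K|\qquad\text{for every nonempty }K\subset T.$$
If $T$ is safe over $\emptyset$, its two densities agree, by the definition of $\alpha_c$. In model $i$, let $\Xi^i$ be the countable array of variables
$$\Xi^i_{R,T}=\mathbb E\big[(W_i)_T\mid\xi_S,\ S\subset R\big],\qquad T\text{ safe over }R.$$

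**Lemma 5.8.** *The arrays $\Xi^0$ and $\Xi^1$ have the same law. Given a common value of these arrays, let $\Delta(B)$ be the difference of the conditional cumulants of $((W_i)_e)_{e\in B}$. Then $\Delta(B)=0$ almost surely whenever $v(B)>\alpha_c|B|$.*

*Proof.* We drop the index $i$. Consider a monomial $\Pi=\prod_s\Xi_{R_s,T_s}$, and let $T$ be safe over $R$. Replace the non-root vertices of each $T_s$ by fresh vertices, and let $T'$ be the union of $T$ and these copies. Each edge of a copy contains a fresh vertex. Integrating out the labels of the faces that contain fresh vertices gives
$$\mathbb E[W_T\Pi\mid\xi_S,\ S\subset R]=\mathbb E[W_{T'}\mid\xi_S,\ S\subset R].\tag{13}$$
Adding the defining inequalities for $T$ and the copies shows that $T'$ is safe over $R$.

First take $R=\emptyset$. With $T=\emptyset$, (13) shows that the bounded arrays $\Xi^0,\Xi^1$ have the same moments, hence the same law. For general $T$ safe over $\emptyset$, it shows that $\mathbb E[W_T\mid\Xi]$ is the same function of $\Xi$ in both models.

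Next let $K$ have all its vertices in $R$, and let $T$ be safe over $R$. Let $\overline W_K$ be the conditional expectation of $W_K$ given the coordinates of $\Xi$ with root set $R$. Both $W_K$ and $\overline W_K$ are functions of the labels inside $R$, and the right side of (13) is one of these coordinates. Thus $\mathbb E[(W_K-\overline W_K)W_T\Pi]=0$ for every $\Pi$. Using this also with $T=\emptyset$, we obtain
$$\mathbb E[W_KW_T\mid\Xi]=\mathbb E[W_K\mid\Xi]\;\mathbb E[W_T\mid\Xi].\tag{14}$$

Now suppose that $v(B)>\alpha_c|B|$. Let $B[R]$ denote the set of edges of $B$ inside $R$. Choose a maximal $R\subset V(B)$ among the minimizers of $|R|-\alpha_c|B[R]|$. Comparison with $\emptyset$ shows that $R\ne V(B)$, so $T=B\setminus B[R]$ is nonempty. Every nonempty $N\subset V(B)\setminus R$ satisfies
$$|N|>\alpha_c\big(|B[R\cup N]|-|B[R]|\big),$$
so $T$ is safe over $R$.

If $B[R]$ is nonempty, then (14) applies to all subsets of $B[R]$ and $T$, and both cumulants vanish by (K1). If $B[R]$ is empty, then all subsets of $B$ are safe over $\emptyset$, and the two cumulants agree. ∎

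*Proof of Parts 2 and 3.* The next estimate is a conditional version of the bound of Rush, Skerman, Wein and Yang [19], which builds on [20].

Let $W_0\ge b>0$. We may assume that $p\le1/(2M)$. Let $\partial_Bf$ be the iterated difference of $f$ in the coordinates $B$, which vanishes for $|B|>D$. Apply (4) conditionally on $\Xi$:
$$\mathbb E_1f-\mathbb E_0f=\sum_{1\le|B|\le D}p^{|B|}\,\mathbb E_0\big[d(B)\,\mathbb E_0[\partial_Bf\mid\xi]\big].$$
Given $\xi$, the edges under $\mathbb P_0$ are independent, with variances at least $bp/2$. Parseval's identity gives
$$\sum_{B\ne\emptyset}(bp/2)^{|B|}\,\mathbb E_0[\partial_Bf\mid\xi]^2\le\mathrm{Var}_0(f\mid\xi).$$
By the Cauchy–Schwarz inequality,
$$(\mathbb E_1f-\mathbb E_0f)^2\le\mathrm{Var}_0f\ \sum_{k=1}^D(2p/b)^k\sum_{|B|=k}\|d(B)\|^2.\tag{15}$$

By Lemma 5.8, $d(B)=0$ unless $v(B)\le\alpha_c|B|$. There are at most $(Cn^{\alpha_c}k^m)^k$ such $B$ with $k$ edges. Applying (K3) with the complete graph gives $\|d(B)\|\le(Ck^2)^k$. The sum in (15) is thus at most $\sum_k(Cpn^{\alpha_c}D^{m+4})^k$. This proves Part 2.

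If $W_0\equiv1$, then $\Xi$ is constant and $d(B)=\mathbb E\prod_{e\in B}((W_1)_e-1)$, so $|d(B)|\le C^{|B|}$. By Theorem 2.2, the representation that reveals nothing has $\beta=\alpha_s$. Lemma 5.5 then gives $\sum_{|B|=k}|d(B)|\le(Cn^{\alpha_s})^k$ for every $n$. Choosing the vertex set first, as in that lemma,
$$\sum_{|B|=k}d(B)^2\le\sum_{v\le\min(\alpha_ck,n)}\binom nv(Cv^{\alpha_s})^k\le(Cn^{\alpha_c}k^{\alpha_s-\alpha_c})^k.$$
Substitution in (15) proves Part 3. ∎

*Proof of Corollary 2.4.* Since $\alpha_c<\alpha_s$, the maximum in (3) is attained with $j\ge1$. Theorem 2.2 gives the second assertion. For the first, take $c$ small. By Lemma 5.5, the terms with $|B|=k$ in (5) sum to at most $2^{-k}$. By Lemma 5.8, for each fixed $k$ they sum to $O((pn^{\alpha_c})^k)=o(1)$. Dominated convergence completes the proof. ∎

### 5.5. Proofs of the Corollaries in Section 3.

*Proof of Corollary 3.1.* Reveal nothing. For $j\ge1$ we have $\rho_j\le m-1$. A $0$-informative $H$ has a $0$-informative connected component. A connected $H$ has $\rho_0(H)>m-1$ only if it is a hypertree, and then $\rho_0(H)=m-1+1/|H|$. This gives the upper bounds, and Theorem 2.3(1) completes the second case.

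Suppose that $\alpha_s<m-1$. Then the proof of Proposition 5.6 applies at some $p\gg n^{1-m}$, where a single edge is $1$-abundant. The ultralimit of a step function of vertex labels is $\mathcal G_1$-measurable, and this property passes to uniform limits. Hence (10) gives $Y^0=Y^1$. The two models are then equivalent, a contradiction. ∎

For the remaining two corollaries, write $W_1=1+f$. Call $K$ a *$j$-witness* if $\mathbb E[f_K\mid\xi_{\le j}]\not\equiv0$. Expanding products shows that every $j$-witness contains an $m$-graph counted in (3) at level $j$, and conversely. So $\alpha_s$ is the maximum of $\rho_j(K)$ over all $j$-witnesses, and $\alpha_c$ is the supremum over $0$-witnesses. By conditional independence, it suffices to consider $j$-witnesses whose edges are connected through shared $(j+1)$-faces.

*Proof of Corollary 3.2.* Let $K$ be such a witness, with $k$ edges and $v$ vertices. Level $2$ contributes the value $1$. At level $1$ we have $v\le k+2$. This level therefore contributes $2$ if $g_4\not\equiv0$, and at most $3/2$ otherwise.

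Integrating out labels that occur in only one edge gives the following further bounds.

- If $g_1=0$, a $0$-witness has $k\ge2$ and $v\le2k+1$, so $v/k\le5/2$.
- If $g_2\equiv0$, each edge of a $0$-witness has at most one vertex of degree one, so $v/k\le2$.
- If $g_3\equiv0$, a $0$-witness has no vertex of degree one, so $v/k\le3/2$.
- If $g_5\equiv0$, each edge of a $0$- or $1$-witness shares at least two of its pairs. A component connected through pairs then has $k'\ge3$ edges. Order these so that each shares a pair with an earlier one. The last edge cannot bring a new vertex, so the component has at most $k'+1$ vertices. Hence $v\le k+1$. Level $1$ contributes at most $1$. Level $0$ contributes at most $5/4$, unless $K\cong\{123,124,134\}$, which has $\rho_0=4/3$.
- If $g_6\equiv0$, every pair of a $0$-witness is shared. All degrees are then at least three, so $v\le k$.

For the lower bounds, the first three rows have the $0$-witnesses $\{123\}$, $\{123,145\}$ and $\{123,124\}$. Their signed densities are $g_1$, $\mathbb Eg_2^2$ and $\mathbb Eg_3^2$.

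In rows four and five, $g_5\not\equiv0$. The $3$-graph $\{125,126,345,346\}$ has $\rho_0=3/2$. Its signed density is the squared $L^2$ norm of the nonzero Gram kernel
$$(a,a')\mapsto\mathbb E\big[g_5(\xi_1,\xi_2,a,\xi_{12})\,g_5(\xi_1,\xi_2,a',\xi_{12})\big].$$

In row six, $\{123,134,145,125\}$ has $\rho_0=5/4$. Its signed density is $\mathbb E\,\mathrm{tr}(G_{\xi_1}^4)>0$, where $G_{\xi_1}$ is the symmetric operator with kernel $g_6$ in the variables $(\xi_2,\xi_{12})$ and $(\xi_3,\xi_{13})$. ∎

*Proof of Corollary 3.3.* For $j\ge r$ we have $\rho_j\le m-r$. For $1\le j<r$, a $j$-witness contains two edges that share an $r$-face, so $\rho_j\le(2m-r-1)/2$. Two edges meeting in exactly $r$ vertices attain this value at level $1$, because their conditional signed density is $\theta^2$ times a product of vertex signs.

A $0$-witness has no vertex of degree one, so $\rho_0\le m/2$. Take disjoint sets $T,T',S,S'$ with $|T|=|T'|=r$ and $|S|=|S'|=m-r$. The four edges $T\cup S$, $T\cup S'$, $T'\cup S$ and $T'\cup S'$ have signed density at least $\theta^4$ and $\rho_0=m/2$. Thus $\alpha_c=m/2$. Since $m-r$ and $m/2$ are both at most $m-(r+1)/2$, the formula for $\alpha_s$ follows. ∎
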